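\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\plr}{\xleftrightarrow{+}}
\newcommand{\cp}{\mathrm{cap}}

\begin{document}

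\title[Asymptotic multiplicativity]{Asymptotic multiplicativity for metric graph Gaussian free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the critical level-set of the Gaussian free field on the metric graph $\tZ$, and two arbitrary sets separated by an annulus with radii $n$ and $R$. For every $d\ge3$ we prove that the sets are connected with probability $(1+O((n/R)^c))(1-e^{-\lambda})$, where $\lambda$ is a product of two point-to-set connecting probabilities divided by a two-point function. We also give a Poisson approximation for the number of connecting clusters. Arbitrary zero boundary conditions are allowed on both sides.

This turns the up-to-constants quasi-multiplicativity of Cai and Ding (2024) into an asymptotic identity. It also removes their loss of $N^{o(1)}$ for $d=6$ and their requirement that $R/n$ diverge with the scale for $d\ge6$. Combined with the one-arm estimate of Gao (2026), it shows that the correction factor in dimension six is $1/\ln N$, and it determines the separation needed for that form of the statement.
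\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the probability that two general sets are connected in the critical level-set of the metric graph Gaussian free field (GFF). Let $d\ge3$. The metric graph $\tZ$ is the union of the nearest-neighbor edges of $\Z^d$, viewed as segments in $\mathbb R^d$. The GFF $\{\phi_v\}_{v\in\tZ}$ is the continuous centered Gaussian field whose covariance $G$ is the Green's function of Brownian motion on $\tZ$, normalized to agree on $\Z^d$ with that of simple random walk. An \emph{obstacle} is a closed subset of $\tZ$ meeting each edge in finitely many intervals or points; the letters $D$ and $K$ always denote obstacles. We write $\PP^D$ for the law of the GFF with zero boundary condition on $D$, and omit $D$ when it is empty.

A \emph{cluster} is a connected component of $\{\phi\ne0\}$. We write $A\lr A'$ if some cluster meets both $A$ and $A'$. Let $\fN(A,A')$ be the number of \emph{positive} clusters meeting both, and write $A\plr A'$ if $\fN(A,A')\ge1$. This is the event denoted by $A\xleftrightarrow{\ge0}A'$ in \cite{CDQM}, with paths running in $\tZ\setminus D$. Let $\cB(r):=\{v\in\tZ:|v|\le r\}$ be the Euclidean ball, let $B(N):=[-N,N]^d\cap\Z^d$, and let $\partial B(N):=B(N)\setminus B(N-1)$.

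Lupu \cite{Lupu} showed that the level $0$ is critical and computed the two-point function. The order of the one-arm probability $\theta_d(N):=\PP(0\plr\partial B(N))$ is now known in every dimension:
\begin{equation}\label{onearm}
\theta_d(N)\asymp
\begin{cases}
N^{1-d/2}, & 3\le d\le5,\\
N^{-2}(\ln N)^{1/2}, & d=6,\\
N^{-2}, & d\ge7,
\end{cases}
\qquad N\ge2.
\end{equation}
For $d\ne6$ this comes from \cite{DW,CDhigh,CDlow,DPRarm}. The case $d=6$ is due to Gao \cite[Theorem 1.1]{Gao}, and was announced independently by Rodriguez, Shi and Zhang \cite{RSZ}. Moreover, by \cite[Theorem 1.2]{CDlow},
\begin{equation}\label{crossing}
\PP\big(B(n)\plr\partial B(N)\big)\lesssim(n/N)^{d/2-1}\qquad\text{for }3\le d\le5,\ 1\le n\le N.
\end{equation}

\subsection{Asymptotic multiplicativity}
Motivated by a conjecture of Basu and Sapozhnikov \cite{BS} for Bernoulli percolation, Cai and Ding \cite[Theorem 1.1]{CDQM} studied the ratio
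\begin{equation}\label{ratio}
\frac{\PP^{D_1\cup D_2}(A_1\plr A_2)}{\PP^{D_1}(A_1\plr\partial B(N))\,\PP^{D_2}(A_2\plr\partial B(N))}
\end{equation}
for $A_1,D_1\subset\cB(n)$ and $A_2,D_2\subset\cB(R)^c$. They proved the following, where $\varsigma:=\ln\ln N/\sqrt{\ln N}$.
\begin{itemize}
\item For $d\le5$ the ratio is of order $1$, if $n\le cN$ and $R\ge CN$.
\item For $d=6$ it lies between $cN^{-10\varsigma}$ and $CN^{\varsigma}$, if $n\le cN^{1-\varsigma}$ and $R\ge CN^{1+\varsigma}$.
\item For $d\ge7$ it is of order $N^{6-d}$, if $n\le cN^{2/(d-4)}$ and $R\ge CN^{(d-4)/2}$.
\end{itemize}
They predicted poly-logarithmic decay for $d=6$ \cite[Remark 1.3]{CDQM}.

Our main result replaces these estimates by one formula. It holds in all dimensions, requires only that $R/n$ exceed a constant, and becomes exact as $R/n\to\infty$.

\begin{theorem}\label{main}
For any $d\ge3$ there exist $C,c>0$ such that the following holds. Let $n\ge1$, $R\ge Cn$, $A_1,D_1\subset\cB(n)$ and $A_2,D_2\subset\cB(R)^c$. Take any $y\in\Z^d\setminus\cB(R)$ and put
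\[
\lambda:=\frac{\PP^{D_1}(A_1\plr y)\,\PP^{D_2}(0\plr A_2)}{\PP(0\plr y)},\qquad \delta:=(n/R)^c.
\]
Then
\begin{equation}\label{main1}
\PP^{D_1\cup D_2}(A_1\plr A_2)=\big(1+O(\delta)\big)\big(1-e^{-\lambda}\big).
\end{equation}
Moreover, under $\PP^{D_1\cup D_2}$, the variable $\fN(A_1,A_2)$ has mean $(1+O(\delta))\lambda$, and its law is within total variation distance $C\delta\lambda$ of the Poisson law with mean $\lambda$.
\end{theorem}

The exponent $c$ given by the proof is not explicit.

\begin{remark}[related asymptotics]
For Bernoulli percolation in high dimensions, Asselah, Schapira and Sousi \cite{ASS} introduced a capacity which governs the probability of connecting a fixed finite set to a distant target. The quantity $m^D(A)$ in \eqref{defm} is its analogue here. For the present model with $3\le d\le5$, Cai and Ding \cite{CDscale} established the scaling limit, together with sharp asymptotics for the diameter tail and the $k$-point functions. Theorem \ref{main} differs from these results in being uniform over all sets and obstacles, whose shapes may change with the scale.
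\end{remark}

\subsection{The correction factor}
Theorem \ref{main} can be restated in terms of connections to an intermediate boundary.

\begin{corollary}\label{cor_kappa}
For any $d\ge3$ there are $C,c>0$ and numbers $\kappa_d(N)\asymp N^{d-2}\theta_d(N)^2$ such that, for $N\ge L\ge C$, $A_1,D_1\subset\cB(N/L)$ and $A_2,D_2\subset\cB(LN)^c$,
\[
\PP^{D_1\cup D_2}(A_1\plr A_2)=\big(1+O(L^{-c})\big)\big(1-e^{-\lambda_1\lambda_2/\kappa_d(N)}\big),
\]
where $\lambda_i:=\EE^{D_i}[\fN(A_i,\partial B(N))]$. Also, $\PP^{D_i}(A_i\plr\partial B(N))=(1+O(L^{-c}))(1-e^{-\lambda_i})$.
\end{corollary}

For $d\ne6$, the separation conditions of \cite{CDQM} keep $\lambda_1$ and $\lambda_2$ bounded, and \eqref{ratio} is then of order $1/\kappa_d(N)$. For $d=6$ we confirm the prediction quoted above and identify the power of the logarithm.

\begin{corollary}\label{cor_six}
Let $d=6$ and $N\ge C$. For all $A_1,D_1\subset\cB(N/\sqrt{\ln N})$ and $A_2,D_2\subset\cB(N\sqrt{\ln N})^c$, the ratio \eqref{ratio} is of order $1/\ln N$ whenever its denominator is nonzero. This fails if either factor $\sqrt{\ln N}$ is replaced by one of smaller order.
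\end{corollary}

The incipient infinite cluster was constructed in \cite{CDIIC} for $d\ne6$ under several conditionings, and in \cite{Werner} for all $d\ge3$ by conditioning on a connection to a distant point. Our estimates allow an arbitrary target in every dimension.

\begin{corollary}\label{cor_iic}
For any $d\ge3$, the law of the vertex set of the cluster of $0$, conditioned on $0\plr A$, converges in the product topology as the distance from $0$ to the non-empty set $A$ tends to infinity. The limit does not depend on the choice of the sets $A$.
\end{corollary}

Theorem \ref{main} uses \eqref{crossing} for $d\le5$, and no earlier one-arm estimate for $d\ge6$. The estimate of \cite{Gao} enters only in Corollary \ref{cor_six}.

\textbf{Statements about constants.} The constants $C,c$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $d$ and may change between occurrences. The constants $C_1$ and $\alpha$ stay fixed.

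\subsection{Intuition behind asymptotic multiplicativity}
Order the points of $A_1$ and $A_2$, and label each cluster meeting both by its first point in each set. By the Markov property and the two-point formula, the expected number of such clusters is essentially the total mass of Brownian paths from $A_1$ to $A_2$ that avoid the clusters of earlier points. This mass factorizes if the part of the path near $A_1$ rarely meets the clusters of $A_2$, and conversely.

For $d\le5$ those clusters rarely cross the annulus at all. For $d\ge6$ many of them may cross, and for $d=6$ a union bound over the vertices of the path loses a factor $\sqrt{\ln R}$. We therefore measure the path by $m(\cdot)$ instead of its volume. If $M(s)$ is the mean of this quantity for a walk of $s^2$ steps, we prove that $M(R)\theta_d(R)\lesssim1$ and that $M$ grows at least polynomially. A path at scale $r$ then meets $O(M(r)/M(R))$ clusters coming from scale $R$, and the logarithms cancel without being computed. Finally, the path is conditioned to avoid an arbitrary obstacle. We handle this by cutting it at the dyadic levels of its survival probability.

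\subsection{Organization of the paper}
Section \ref{s2} recalls the tools we need. Section \ref{s3} relates point-to-set connections to fluxes through spheres, and Section \ref{s4} proves the estimate for Brownian paths. Theorem \ref{main} is proved in Section \ref{s5} and the corollaries in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Basic notations}
A finite set $\Sigma\subset\Z^d$ \emph{separates} two sets if every path between them meets $\Sigma$. For $r\ge1$, the sphere $\Sigma_r:=\{z\in\Z^d:r\le|z|<r+1\}$ separates $\{|v|<r\}$ from $\{|v|\ge r+1\}$.

The \emph{extreme points} of a set $A$ on an edge $e$ are the endpoints of the smallest closed interval containing $A\cap e$. Clusters are open and connected, so a cluster containing a vertex meets $A$ if and only if it contains an extreme point of $A$. In statements about such clusters, a bounded set can thus be replaced by a finite one. Unbounded sets are then handled by monotone convergence. We use this reduction whenever we enumerate a set.

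\subsection{Brownian motion on $\tZ$}
Let $(S_t)$ be Brownian motion on $\tZ$ (see \cite[Section 2]{Lupu}), with law $\tP_x$ when started from $x$. Let $\tau_K$ be the hitting time of $K$, and $G_K$ the Green's function with killing on $K$. Recording the position each time $S$ reaches a vertex different from the previous one gives a simple random walk $(Z_j)_{j\ge0}$. We write $S[s,t]$ and $Z[i,j]$ for ranges.

We use standard random walk estimates from \cite{LL}. In particular, $G(v,w)\asymp(1+|v-w|)^{2-d}$, and $G(0,z)=b_d|z|^{2-d}(1+O(|z|^{-2}))$ for $z\in\Z^d$ and a constant $b_d$. For compact $K$,
\begin{equation}\label{escape}
\lim_{w\to\infty}G_K(x,w)/G(0,w)=\tP_x(\tau_K=\infty).
\end{equation}

\subsection{Loop soup and Markov property}
Let $\cC_A$ be the closure of the union of the clusters meeting $A$. Under $\PP^D$, the field $\phi^2/2$ is the occupation field of the loops avoiding $D$ in a Poisson loop soup \cite[Proposition 2.1]{Lupu}. We use the following known facts; see \cite{Lupu}, and also \cite[Theorem 8]{DW} for (P3).
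\begin{enumerate}
\item[(P1)] All clusters are bounded. Given $|\phi|$, their signs are independent and uniform.
\item[(P2)] The fields $|\phi|$ under the laws $\PP^D$ can be coupled so as to decrease with $D$. Under each $\PP^D$, monotone functions of $|\phi|$ satisfy the FKG inequality. Note that $\cC_A$ is increasing in $|\phi|$.
\item[(P3)] Let $A$ be finite, or the union of a finite set and the range of a finite path avoiding $D$. Under $\PP^D$, given $\cC_A$ and the field on it, the field outside $\cC_A$ has law $\PP^{D\cup\cC_A}$.
\end{enumerate}
If an obstacle $V$ is disjoint from $D$, then $\PP^D$-a.s.\ the field is nonzero at all its boundary points. Hence $\{V\cap\cC_A\ne\emptyset\}$ and $\{V\lr A\}$ agree almost surely. We apply this to ranges of independent paths without further comment.

\section{Point-to-set connections and fluxes}\label{s3}

Let $\cN^D(A,A')$ be the expected number under $\PP^D$ of clusters, of either sign, meeting both $A$ and $A'$. It equals $2\EE^D[\fN(A,A')]$. As in \cite{CDlow,CDQM,Gao}, we weight point-to-set connections by the field:
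\[
u^D_A(v):=\EE^D\big[|\phi_v|;\,v\lr A\big].
\]
Both quantities are increasing and subadditive in $A$, and $u^D_A$ is decreasing in $D$. By (P1), $\PP^D(x\lr v)=\EE^D[\operatorname{sgn}(\phi_x\phi_v)]$ and $u_x^D(v)=\EE^D[\phi_v\operatorname{sgn}\phi_x]$. Thus, for $x,v\notin D$,
\begin{equation}\label{twopoint}
\PP^D(x\lr v)=\frac2\pi\arcsin\frac{G_D(x,v)}{\sqrt{G_D(x,x)G_D(v,v)}},\qquad
u_x^D(v)=\sqrt{\frac2\pi}\,\frac{G_D(x,v)}{\sqrt{G_D(x,x)}}.
\end{equation}
Here and below, a quantity attached to a point of the obstacle is zero.

For $A=\{x_1,\dots,x_k\}$ put $J_i:=\cC_{\{x_1,\dots,x_{i-1}\}}$. Labeling each cluster by its first point in $A$ and using (P3), we get
\begin{equation}\label{explore}
u_A^D(v)=\sum_i\EE^D\big[u_{x_i}^{D\cup J_i}(v)\big],\qquad
\cN^D(A,A')=\sum_i\EE^D\big[\PP^{D\cup J_i}(x_i\lr A')\big].
\end{equation}
If $\Sigma$ separates $v$ from $A$, the strong Markov property of $S$, applied to each term of the first sum, gives
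\begin{equation}\label{subharm}
u_A^D(v)\le\tE_v\big[u_A^D(S_{\tau_\Sigma});\,\tau_\Sigma<\tau_D\big].
\end{equation}
Versions of this subharmonicity appear in \cite{CDQM,Gao,RSZ}. For bounded $A$ and $D$, by \eqref{escape} and dominated convergence,
\begin{equation}\label{defm}
\begin{gathered}
m^D(A):=\lim_{w\to\infty}\frac{u_A^D(w)}{G(0,w)}=\sum_i\EE^D\big[m^{D\cup J_i}(x_i)\big],\\
\text{where}\quad m^K(x)=\sqrt{\frac2\pi}\,\frac{\tP_x(\tau_K=\infty)}{\sqrt{G_K(x,x)}}.
\end{gathered}
\end{equation}
We call $m^D(A)$ the \emph{charge} of $A$. It inherits monotonicity and subadditivity from $u_A^D$, and $m:=m^\emptyset$ is invariant under lattice translations.

For a finite $\Sigma\subset\Z^d$, $x\notin\Sigma$ and $z\in\Sigma$, define the \emph{fluxes}
\[
\Phi_K(x,z):=\sqrt{\frac2\pi}\,\frac{\tP_x(\tau_\Sigma<\tau_K,\,S_{\tau_\Sigma}=z)}{\sqrt{G_{K\cup\Sigma}(x,x)}},\qquad
F_A^D(z):=\sum_i\EE^D\big[\Phi_{D\cup J_i}(x_i,z)\big].
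\]
Their sums over $z\in\Sigma$ are denoted by $\Phi_K(x,\Sigma)$ and $F_A^D(\Sigma)$. The next lemma absorbs the square root into a measure on paths, in the spirit of the switching identity \cite{Werner}.

\begin{lemma}\label{l_path}
The flux $\Phi_K(x,z)$ is decreasing in $K$. There is a finite measure $\nu_x$ on ranges $\Gamma$ of paths from $x$ to $\Sigma$ such that $\nu_x(\Gamma\cap K=\emptyset)=\Phi_K(x,\Sigma)$ for every $K$. When this number is positive, every increasing set function $f\ge0$ satisfies
\begin{equation}\label{pathdom}
\int_{\{\Gamma\cap K=\emptyset\}}f(\Gamma)\,\nu_x(d\Gamma)\le\Phi_K(x,\Sigma)\,\tE_x\big[f(S[0,\tau_\Sigma])\mid\tau_\Sigma<\tau_K\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $g:=G_\Sigma(x,x)$. By excursion theory, the path stopped at $\tau_\Sigma$ consists of a Poisson process of excursions from $x$ to $x$ avoiding $\Sigma$, run for an independent exponential local time of mean $g$, followed by an independent last excursion. Write this local time as a sum of two independent Gamma variables of shape $1/2$ and scale $g$. This cuts the path at a visit to $x$ into two independent parts. Let $\Gamma$ be the range of the second part, and let $\nu_x$ be $\sqrt{2/(\pi g)}$ times its law restricted to $\{\tau_\Sigma<\infty\}$.

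Let $x\notin K$, and let $\varrho$ be the rate of the Poisson excursions that hit $K$. Then $1/G_{K\cup\Sigma}(x,x)=1/g+\varrho$. So the first part avoids $K$ with probability $(1+g\varrho)^{-1/2}=(G_{K\cup\Sigma}(x,x)/g)^{1/2}$. It follows that
\[
\Phi_K(x,z)=\sqrt{2/(\pi g)}\;\tP_x\big(\tau_\Sigma<\infty,\ \Gamma\cap K=\emptyset,\ S_{\tau_\Sigma}=z\big),
\]
which proves the first two claims. Conditioning the first part to avoid $K$ does not affect $\Gamma$, and $\Gamma\subset S[0,\tau_\Sigma]$. This gives \eqref{pathdom}.
\end{proof}

\begin{lemma}\label{l_flux}
Suppose that $\Sigma$ is at distance at least $\ell\ge C$ from a finite set $A$, and separates $A$ from a point $v$ and from a set $A'$. Then for $x\in A$,
\begin{gather}
(1-C/\ell)\sum_{z\in\Sigma}\Phi_K(x,z)G_K(z,v)\le u_x^K(v)\le\sum_{z\in\Sigma}\Phi_K(x,z)G_K(z,v),\label{f1}\\
\PP^K(x\lr v)=\big(1+O(1/\ell)\big)\sum_{z\in\Sigma}\Phi_K(x,z)u_v^K(z),\label{f2}\\
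(1-C/\ell)\sum_{z\in\Sigma}F_A^D(z)\,\EE^D\big[G_{D\cup\cC_A}(z,v)\big]\le u_A^D(v)\le\sum_{z\in\Sigma}F_A^D(z)G(z,v),\label{f3}\\
\PP^K(x\lr A')\le(1+C/\ell)\,\Phi_K(x,\Sigma)\max_\Sigma u^K_{A'},\label{f4}\\
\cN^D(A,A')\le(1+C/\ell)\,F_A^D(\Sigma)\max_\Sigma u^D_{A'}.\label{f5}
\end{gather}
\end{lemma}

\begin{proof}
Let $p:=\max_{z\in\Sigma}\tP_z(\tau_x<\infty)\le C/\ell$. Then
\begin{equation}\label{diag}
0\le G_K(x,x)-G_{K\cup\Sigma}(x,x)\le\max_{z\in\Sigma}G_K(z,x)\le p\,G_K(x,x).
\end{equation}
The square of the argument of the arcsine in \eqref{twopoint}, with obstacle $K$, is $\tP_x(\tau_v<\tau_K)\tP_v(\tau_x<\tau_K)\le p$. Hence \eqref{f1} and \eqref{f2} follow from \eqref{twopoint} and the identity $G_K(x,v)=\tE_x[G_K(S_{\tau_\Sigma},v);\tau_\Sigma<\tau_K]$.

Inserting \eqref{f1} into \eqref{explore} gives \eqref{f3}; the lower bound uses $J_i\subset\cC_A$ and the FKG inequality. For \eqref{f4}, enumerate $A'=\{y_j\}$ and put $J_j':=\cC_{\{y_1,\dots,y_{j-1}\}}$. By \eqref{f2} and the monotonicity of $\Phi$,
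\[
\PP^K(x\lr A')=\sum_j\EE^K\big[\PP^{K\cup J'_j}(x\lr y_j)\big]\le(1+C/\ell)\sum_{z}\Phi_K(x,z)\sum_j\EE^K\big[u_{y_j}^{K\cup J_j'}(z)\big].
\]
The last sum is $u^K_{A'}(z)$. Finally, \eqref{f5} follows from \eqref{explore}, \eqref{f4} and $u^{D\cup J_i}_{A'}\le u^D_{A'}$.
\end{proof}

If $D$ is bounded and $\Sigma$ separates $A$ from infinity, we may divide \eqref{f3} by $G(0,v)$ and let $v\to\infty$. This gives
\begin{equation}\label{f6}
(1-C/\ell)\sum_{z\in\Sigma}F_A^D(z)\,\EE^D\big[\tP_z(\tau_{D\cup\cC_A}=\infty)\big]\le m^D(A)\le F_A^D(\Sigma).
\end{equation}
We shall also need an upper bound on the flux that survives any enlargement of the obstacle.

\begin{lemma}\label{l_uniform}
Let $r\ge1$, $L\ge C$ and $A,D\subset\cB(r)$, with $A$ finite. Suppose that $q:=\min_{z\in\Sigma_{Lr}}\EE^D[\tP_z(\tau_{D\cup\cC_A}=\infty)]>0$. Then for every $K\supset D$,
\[
F_A^K(\Sigma_{L^3r})\le(1+C/L)\,q^{-1}m^D(A).
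\]
\end{lemma}

\begin{proof}
For $z\in\Sigma_{Lr}$ and $w\in\Sigma_{L^2r}$ we have $G(z,w)\le(1+C/L)G(0,w)$. So \eqref{f3} and \eqref{f6}, applied on $\Sigma_{Lr}$, give
\begin{equation}\label{udecay}
u_A^K(w)\le u_A^D(w)\le(1+C/L)\,q^{-1}m^D(A)\,G(0,w).
\end{equation}
Let $\Sigma:=\Sigma_{L^3r}$, and let $e(w)$ be the probability that the walk from $w$ reaches $\Sigma$ before returning to $\Sigma_{L^2r}$. The last-exit decomposition gives $\tP_x(\tau_\Sigma<\tau_{K'})\le\sum_wG_{K'}(x,w)e(w)$ for $x\in A$ and any obstacle $K'$. By \eqref{diag} and \eqref{explore},
\[
F_A^K(\Sigma)\le(1+C/L)\sum_{w}e(w)u_A^K(w).
\]
The same decomposition gives $\sum_wG_\Sigma(0,w)e(w)=1$. Since $G(0,w)\le(1+C/L)G_\Sigma(0,w)$, the claim follows from \eqref{udecay}.
\end{proof}

\section{Brownian paths and distant clusters}\label{s4}

This section proves the following estimate, which is uniform in the obstacle.

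\begin{proposition}\label{p_avoid}
For any $d\ge3$ there exist $C>0$ and $\alpha\in(0,1]$ such that the following holds. Let $r\ge1$ and $R\ge Cr$, and assume one of the two conditions
\begin{enumerate}
\item[(a)] $\Sigma=\Sigma_r$, $|x|<r$ and $A\subset\cB(R)^c$;
\item[(b)] $\Sigma=\Sigma_R$, $|x|\ge R+1$ and $A\subset\cB(r)$.
\end{enumerate}
Let $\gamma:=S[0,\tau_\Sigma]$, which is the whole range if $\tau_\Sigma=\infty$. Then for every $D$,
\begin{align}
\tE_x\big[\cN^D(\gamma,A)\big]&\lesssim(r/R)^\alpha,\label{av1}\\
\tE_x\big[\cN^D(\gamma,A);\,\tau_\Sigma<\tau_D\big]&\lesssim(r/R)^\alpha\,\tP_x(\tau_\Sigma<\tau_D).\label{av2}
\end{align}
\end{proposition}

\begin{proof}[Proof for $3\le d\le5$]
Fix $\gamma$. By \eqref{crossing}, $p:=\PP(\cB(r+1)\lr\{|v|\ge R\})\lesssim(r/R)^{1/2}$. Reveal the clusters of the points of $A$ one at a time. By (P2) and (P3), whenever a cluster meeting $\gamma$ has been found, the conditional probability of finding another is at most $p$. Hence $\cN^D(\gamma,A)\le p/(1-p)$.
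\end{proof}

For the rest of the section we assume $d\ge6$.

\subsection{The charge of a random walk}
Let $\cI_a$ be the trace of random interlacements on $\tZ$ at level $a^2/2$, independent of $\phi$ (see \cite[Section 6]{Lupu}). It avoids a compact set $K$ with probability $e^{-a^2\cp(K)/2}$. A union of independent copies with parameters $a_i$ is a copy with parameter $(\sum a_i^2)^{1/2}$. The next lemma rests on the law of the cluster capacity, due to Drewitz, Pr\'evost and Rodriguez \cite{DPRcap,DPRexp}. We include the short change of measure argument.

\begin{lemma}\label{l_ghost}
For $a>0$ and finite $A\subset\Z^d$, we have $\EE[u_{\cI_a}(0)]\le a$ and $\PP(A\lr\cI_a)\le a\,m(A)$. If $a\le1$, then also $\PP(A\nlr\cI_a)\le e^{-am(A)/2}$.
\end{lemma}

\begin{proof}
Let $K$ be compact and $x\in\Z^d\setminus K$. Put $\Delta:=\cp(K\cup\cC_x)-\cp(K)$ and $\phi'_v:=\phi_v+a\tP_v(\tau_K=\infty)$. We claim that for $f\ge0$,
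\begin{equation}\label{CM}
\EE^K\big[f(|\phi_x|)e^{-a^2\Delta/2}\big]=2\,\EE^K\big[f(|\phi_x'|);\,\phi'_x<0\big].
\end{equation}
Let $U$ be a large box of $\tZ$ containing $K\cup\{x\}$, let $e_U$ be its equilibrium measure, and put $X:=\sum_we_U(w)\phi_w$. Under $\PP^K$ we have $\mathrm{Cov}(X,\phi_v)=\tP_v(\tau_K=\infty)$ for $v\in U$, and $\mathrm{Var}X=\cp(U)-\cp(K)$. Thus the density $e^{aX-a^2\mathrm{Var}X/2}$ turns $\phi$ into $\phi'$ on $U$. When $\cC_x$ lies in the interior of $U$, (P3) shows that the conditional expectation of this density, given the field on $\cC_x$, is $e^{-a^2\Delta/2}$. Apply this on the event $\{\phi_x<0\}$ and let $U\uparrow\tZ$. The negative clusters of $\phi'$ lie in those of $\phi$, so they are bounded. The symmetry of $\phi$ now gives \eqref{CM}.

With $K=\emptyset$ and $f(t)=t$ we get $\EE[u_{\cI_a}(0)]=\EE|\phi_0|-2\EE[(\phi_0+a)^-]$, which is at most $a$ by convexity. With $f=1$ and a standard normal variable $\xi$ we get
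\[
\chi_K(x):=1-\EE^K\big[e^{-a^2\Delta/2}\big]=\PP\big(|\xi|\le a\sqrt{\pi/2}\,m^K(x)\big).
\]
This is decreasing in $K$ and at most $am^K(x)$. Since $\sqrt{\pi/2}\,m^K(x)\le G(0,0)^{-1/2}\le1$, it is at least $am^K(x)/2$ when $a\le1$.

Let $\pi_i:=\EE[e^{-a^2\cp(J_i)/2}]$, so that $\pi_1=1$ and $\pi_{|A|+1}=\PP(A\nlr\cI_a)$. By (P3), $\pi_i-\pi_{i+1}=\EE[e^{-a^2\cp(J_i)/2}\chi_{J_i}(x_i)]$. This is at most $\EE[\chi_{J_i}(x_i)]$ and, by FKG, at least $\pi_i\EE[\chi_{J_i}(x_i)]$. The remaining two bounds follow from \eqref{defm}.
\end{proof}

For integers $t,N\ge1$ and real $s\ge1$, define
\[
\mu(t):=\tE_0\big[m(Z[0,t])\big],\qquad M(s):=\mu(\lceil s\rceil^2),\qquad\vartheta(N):=u_{\partial B(N)}(0).
\]
Note that $u_A(z)\le\vartheta(N)$ whenever $A$ is at $\ell^\infty$-distance at least $N$ from the vertex $z$.

\begin{lemma}\label{l_M}
There exists $\alpha\in(0,1]$ such that for $1\le s\le s'$ and $N\ge1$,
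\begin{equation}\label{Mbounds}
(s'/s)^\alpha\lesssim M(s')/M(s)\lesssim(s'/s)^2,\qquad\vartheta(N)\lesssim1/M(N).
\end{equation}
\end{lemma}

\begin{proof}
The function $\mu$ is nondecreasing and subadditive, which gives the upper bound on $M(s')/M(s)$. Put $X_j:=m(Z[0,j])$ and $X_{-1}:=0$. Then
\[
X_t^2\le2\sum_{j=0}^t(X_j-X_{j-1})(X_t-X_{j-1})\le2\sum_{j=0}^t(X_j-X_{j-1})\,m(Z[j,t]).
\]
By translation invariance, $m(Z[j,t])$ is independent of $Z_0,\dots,Z_j$. So $\tE_0X_t^2\le2\mu(t)^2$, and the Paley--Zygmund inequality yields
\begin{equation}\label{PZ}
\tP_0\big(m(Z[0,t])\ge\mu(t)/2\big)\ge1/8.
\end{equation}

\textbf{Growth of $M$.} We choose a large integer $k$ and then a larger integer $L$, both independent of $t$. Consider $V_j:=Z[jLt,jLt+t]$ for $0\le j<16k$. By \eqref{PZ} and independence, with probability at least $3/4$ at least $k$ of these sets have charge at least $\mu(t)/2$. Since $\tE_0G(Z_i,Z_j)\lesssim|i-j|^{1-d/2}$ and $d\ge6$, \eqref{twopoint} gives
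\[
\tE_0\sum_{i<j}\PP(V_i\lr V_j)\lesssim k^2t^2(Lt)^{1-d/2}\le k^2L^{-2}.
\]
So with probability at least $1/2$ we can select $k$ of the sets, relabeled $V_1,\dots,V_k$, with $m(V_i)\ge\mu(t)/2$ and $\sum_{i<j}\PP(V_i\lr V_j)\le1/4$. Fix such a selection.

Since $m(V_i)\ge m(\{0\})$ and $k$ is large, we have $4/(km(V_i))\le1$. By Lemma \ref{l_ghost} and continuity, there is $a_i\le4/(km(V_i))\le8/(k\mu(t))$ such that $\mathsf E_i:=\{V_i\lr\cI_{a_i}\}$ has probability $1/k$. Take these $k$ interlacements independent. Conditioning on $\cC_{V_i}$ and $\cI_{a_i}$, and using (P2) and (P3), we obtain $\PP(\mathsf E_i\cap\mathsf E_j)\le k^{-2}+\PP(V_i\lr V_j)$. Bonferroni's inequality and Lemma \ref{l_ghost} now give
\[
\frac14\le\PP\Big(\bigcup_i\mathsf E_i\Big)\le\Big(\sum_ia_i^2\Big)^{1/2}m\Big(\bigcup_iV_i\Big)\le\frac{8}{\sqrt k\,\mu(t)}\,m\big(Z[0,16kLt]\big).
\]
Hence $\mu(16kLt)\ge\sqrt k\,\mu(t)/64\ge2\mu(t)$. Iterating proves the lower bound on $M(s')/M(s)$.

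\textbf{The bound on $\vartheta$.} We use a contraction similar to those of \cite{Gao,RSZ}, with interlacements in place of their mass. The related idea of changing the level is suggested in \cite[Section 1]{RSZ}. Let $V$ be the set of vertices visited by $S$ up to $\tau_{\partial B(N)}$. For a finite set $I$, (P3) and \eqref{subharm} give
\[
\vartheta(2N)\le u_I(0)+\EE\big[u^{\cC_I}_{\partial B(2N)}(0)\big]\le u_I(0)+\vartheta(N)\,\tE_0\big[\PP(V\nlr I)\big].
\]
The inequality between the outer terms extends to every set $I$ by approximation. Taking $I=\cI_a$ with $a\le1$, we get
\[
\vartheta(2N)\le a+\vartheta(N)\,\tE_0\big[e^{-am(V)/2}\big].
\]
Let $t:=\lfloor N^2/1000\rfloor$ and $a:=16/\mu(t)$; then $a\le1$ for $N\ge C$. By Doob's inequality, the walk reaches $\partial B(N)$ within $30t$ steps with probability at most $0.03$. Applying \eqref{PZ} to $30$ consecutive time intervals, we see that the last expectation is at most $0.03+(7/8)^{30}+e^{-4}<0.1$. Since $M(2N)\le4M(N)\lesssim\mu(t)$,
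\[
M(2N)\vartheta(2N)\le C+0.4\,M(N)\vartheta(N).
\]
Thus $M\vartheta$ is bounded along powers of two, and monotonicity handles the other $N$.
\end{proof}

\begin{lemma}\label{l_small}
There is an integer $C_1$ such that the following holds. Let $s\ge1$ be an integer, let $V\subset B(s)$ satisfy $|V|\le2s^2$, and let $A$ be disjoint from $[-C_1s,C_1s]^d$. Then for every $D$,
\[
\cN^D(V,A)\lesssim m(V)\,s^{-d}\sum_{w\in B(C_1s)}u_A^D(w).
\]
\end{lemma}

\begin{proof}
Put $r:=\sqrt d\,s$. Every point of $\cC_V$ lies on an edge with an endpoint connected to $V$. So for a large constant $L$ and $z\in\Sigma_{Lr}$,
\[
\EE\big[\tP_z(\tau_{\cC_V}<\infty)\big]\le C\sum_{x\in V}\sum_{w\in\Z^d}G(z,w)G(w,x)\le Cs^2(Lr)^{4-d}\le\tfrac12.
\]
Lemma \ref{l_uniform}, with the empty obstacle enlarged to $D$, gives $F_V^D(\Sigma_{L^3r})\lesssim m(V)$. By \eqref{subharm}, $u_A^D$ is discrete subharmonic away from $A$. The mean value inequality therefore gives $u_A^D(z)\lesssim s^{-d}\sum_{w\in z+B(s)}u_A^D(w)$ on $\Sigma_{L^3r}$, if $C_1$ is large. Now apply \eqref{f5}.
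\end{proof}

\subsection{Proof of Proposition \ref{p_avoid} for $d\ge6$}
In case (a) let $N:=r$ and $W:=\Z^d\cap\cB(R/2)$. In case (b) let $N:=R$ and $W:=\Z^d\setminus\cB(R/2)$. Put $\bar u:=\sup_Wu_A$. By \eqref{Mbounds} and \eqref{subharm}, $\bar u\lesssim1/M(R)$ in case (a), and $\bar u\lesssim(r/R)^{d-2}/M(r)$ in case (b). In both cases \eqref{Mbounds} gives
\begin{equation}\label{ubar}
\bar u\,M(N)\lesssim(r/R)^\alpha.
\end{equation}

Let $\Omega$ be the closure of the component of $\tZ\setminus\Sigma$ containing $x$. Put
\[
h(v):=\tP_v(\tau_\Sigma<\tau_D),\qquad H(v):=1\wedge(N/|v|)^{d-2}.
\]
On $\Omega$ the function $h$ is continuous, $h\lesssim H$, and $u_A^D\le\bar uh$ by \eqref{subharm}. We cut the path at the dyadic levels of $h$, an idea that goes back to Cranston and McConnell \cite{CM}. Let $\sigma_0:=\tau_\Sigma$, let $\sigma_k:=\tau_\Sigma\wedge\inf\{t:h(S_t)\ge2^{-k}\}$ for $k\ge1$, and put
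\[
\beta_k:=\sup\big\{\tE_v\big[\cN^D(S[0,\sigma_k],A)\big]:v\in\Omega,\ h(v)\le2^{-k}\big\},
\]
with $\sup\emptyset:=0$. We give two bounds on $\beta_k$. Both use the elementary estimate
\begin{equation}\label{sumG}
\sup_v\sum_{w\in\Z^d}G(v,w)\big(1\wedge(\rho/|w|)^{3}\big)\lesssim\rho^2,\qquad\rho\ge1.
\end{equation}

\textbf{Step 1: a coarse-grained bound.} Let $s=s_k:=\lceil c_*2^{-k/4}N\rceil$, where $c_*$ is a small constant. We claim that
\begin{equation}\label{step1}
\beta_k\lesssim\bar u\,M(s_k).
\end{equation}
Fix a starting point $v$ as in the definition of $\beta_k$. Let $j_*\le\infty$ be the first index $j$ such that $Z_j$ is reached at or after time $\sigma_k$. A cluster meeting both $A$ and $S[0,\sigma_k]$ contains a vertex within distance one of $Z[0,j_*]$.

Partition $\Z^d$ into cubes $Q$ of side $s$, choose $z_Q\in Q$, and put $Q^*:=z_Q+B(C_1s)$. Let $p_Q$ be the probability that $Z[0,j_*]$ meets $Q$. Since $c_*$ is small and $R/r$ is large, $p_Q>0$ implies that $Q^*\subset W$ and that $A$ avoids the convex hull of $Q^*$.

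Cover all visits of $Z$ to $Q$ by windows of $s^2$ steps, each starting at the first visit not yet covered. From the start of a window, the walk has probability at least $c$ of never visiting $Q$ after that window. So, given the path up to the first visit to $Q$, the expected number of windows is $O(1)$. The part of $Q$ visited during one window has at most $s^2+1$ points, and its conditional expected charge is at most $M(s)$. Apply Lemma \ref{l_small} to these sets and to their translates by unit vectors. By subadditivity,
\begin{equation}\label{boxes}
\tE_v\big[\cN^D(S[0,\sigma_k],A)\big]\lesssim M(s)\,s^{-d}\sum_Qp_Q\sum_{w\in Q^*}u_A^D(w).
\end{equation}

A walk started in $Q$ visits any given $w\in Q^*$ at least $cs^{2-d}$ times on average within $Cs^2$ steps. Hence the expected number of visits to $w$ up to step $j_*+Cs^2$ is at least $cs^{2-d}p_Q$. The sets $Q^*$ have bounded overlap, so the right-hand side of \eqref{boxes} is at most a constant times
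\[
\frac{M(s)}{s^2}\,\tE_v\sum_{j\le j_*+Cs^2}(u_A^D\mathbf 1_W)(Z_j)\lesssim\frac{\bar uM(s)}{s^2}\Big(s^2+\sum_wG(v,w)\big(2^{-k}\wedge H(w)\big)\Big).
\]
Here we used that $Z_j\in\Omega$ and $h(Z_j)\le2^{-k}$ for $j<j_*$. By \eqref{sumG} with $\rho=2^{k/(d-2)}N$, the last sum is $O(2^{-k}\rho^2)$. Since $d\ge6$, we have $2^{-k}\rho^2\le2^{-k/2}N^2\lesssim s^2$. This proves \eqref{step1}.

\textbf{Step 2: a bound for large $k$.} We claim that
\begin{equation}\label{step2}
\beta_k\lesssim\bar u\,2^{-k/4}N^2.
\end{equation}
Let $v\in\Omega\setminus D$, and let $T$ be the set of vertices whose distance to $v$ along $\tZ$ lies in $[1,2)$. The effective conductance between $v$ and $T$ is bounded. Decomposing at the last visit to $v$ therefore gives $\tP_v(\tau_T<\tau_D)\lesssim G_D(v,v)$. Also $u_A^D\lesssim\bar uH(v)$ on $T$. By \eqref{subharm},
\[
u_A^D(v)\lesssim\bar u\min\big\{h(v),\,G_D(v,v)H(v)\big\}\le\bar u\sqrt{h(v)H(v)G_D(v,v)}.
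\]
The FKG inequality gives $u_A^D(v)\ge\sqrt{2G_D(v,v)/\pi}\;\PP^D(v\lr A)$. Consequently
\[
\PP^D(v\lr A)\lesssim\bar u\,h(v)^{1/4}H(v)^{3/4}\qquad\text{for all }v\in\Omega.
\]
Sum this bound over the extreme points of $S[0,\sigma_k]$. There are at most two on each visited edge, and $h\le2^{-k}$ at all of them. Since $\frac34(d-2)\ge3$, \eqref{step2} follows from \eqref{sumG}.

\textbf{Step 3: conclusion.} By \eqref{Mbounds}, $M(s_k)\lesssim1+2^{-\alpha k/4}M(N)$ and $1+\ln N\lesssim M(N)$. Using \eqref{step1} for $k\le8\log_2N$ and \eqref{step2} for larger $k$, and then \eqref{ubar}, we find
\[
\sum_{k\ge0}\beta_k\lesssim\bar u\,M(N)\lesssim(r/R)^\alpha.
\]
The term $k=0$ gives \eqref{av1}.

For \eqref{av2} we may assume $h(x)>0$. On $\{\tau_\Sigma<\tau_D\}$, the set $\gamma$ is the union of the sets $S[\sigma_{k+1},\sigma_k]$ over the $k\ge0$ with $2^{-k}\ge h(x)$. Fix such a $k$. On $\{\sigma_{k+1}<\tau_D\}$ we have $2^{-k-1}\le h(S_{\sigma_{k+1}})\le2^{-k}$, so $\tP_x(\sigma_{k+1}<\tau_D)\le2^{k+1}h(x)$. Also $h(S_{\sigma_k})\le2^{-k}$ when $\sigma_k<\infty$. The strong Markov property at $\sigma_k$ and at $\sigma_{k+1}$ gives
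\[
\tE_x\big[\cN^D(S[\sigma_{k+1},\sigma_k],A);\,\tau_\Sigma<\tau_D\big]\le2^{k+1}h(x)\cdot\beta_k\cdot2^{-k}=2h(x)\beta_k.
\]
Summing over $k$ proves \eqref{av2}. \qed

\section{Asymptotic multiplicativity}\label{s5}

We work in the setting of Theorem \ref{main}, for any $d\ge3$. We may assume that $A_1=\{x_i\}$ and $A_2=\{y_j\}$ are finite. Let $J_i:=\cC_{\{x_1,\dots,x_{i-1}\}}$ and $J_j':=\cC_{\{y_1,\dots,y_{j-1}\}}$, and put
\begin{gather*}
D:=D_1\cup D_2,\qquad L:=(R/n)^{1/6},\qquad r_k:=L^kn,\qquad\epsilon:=L^{-\alpha/2},\\
\Sigma:=\Sigma_{r_3},\qquad\Sigma':=\Sigma_{r_4},\qquad g:=b_dr_4^{2-d},\\
\mathsf m:=m^{D_1}(A_1),\qquad\mathsf u:=u_{A_2}^{D_2}(0),\qquad\Lambda:=\mathsf m\mathsf u.
\end{gather*}
Fluxes from points of $A_1$ are taken through $\Sigma$, and fluxes from points of $A_2$ through $\Sigma'$.

\subsection{The first moment}
For $|z|\ge r_1$, the Brownian motion from $z$ hits $\Sigma_{\sqrt Ln}$ with probability $O(L^{-1/2})$. So the two cases of \eqref{av1}, with the empty obstacle, give
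\begin{align}
\EE\big[\tP_z(\tau_{D_1\cup\cC_{A_1}}<\infty)\big]&\lesssim\epsilon\qquad\text{for }|z|\ge r_1,\label{e1}\\
\EE\big[\tP_z(\tau_{D_2\cup\cC_{A_2}}\le\tau_{\Sigma_{r_5}})\big]&\lesssim\epsilon\qquad\text{for }|z|<r_5.\label{e2}
\end{align}
By (P2), the same bounds hold under every $\PP^K$. The next lemma is a sharp form of the averaged Green's function bound used in \cite[Section 3]{CDQM}.

\begin{lemma}\label{l_green}
Let $w\in\Sigma'$, and let $z$ be a vertex with $|z|<r_3+1$. Then $\EE^{D_2}[G_{D_2\cup\cC_{A_2}}(z,w)]\ge(1-C\epsilon)g$. If $z\in\Sigma$, then also $\EE^D[G_{D\cup\cC_{A_1\cup A_2}}(z,w)]\ge(1-C\epsilon)g$.
\end{lemma}

\begin{proof}
Let $T:=\Sigma_{r_5}$. Both $G(z,w)$ and $G_T(z,w)$ equal $(1+O(1/L))g$. The difference $G_T(z,w)-G_{T\cup K}(z,w)$ is the mass of the paths from $z$ to $w$ that avoid $T$ and hit $K$, so it is subadditive in $K$. Write $K=K'\cup K''$, where $K'$ is at distance at least $|z-w|/2$ from $w$, and $K''$ is at distance at least $|z-w|/2$ from $z$. The mass for $K'$ is
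\[
\tE_z\big[G_T(S_{\tau_{K'}},w);\,\tau_{K'}<\tau_T\big]\lesssim g\,\tP_z(\tau_K<\tau_T),
\]
and $K''$ is treated symmetrically. Thus
\[
G_K(z,w)\ge g\big(1-C/L-C\tP_z(\tau_K<\tau_T)-C\tP_w(\tau_K<\tau_T)\big).
\]
Both claims now follow from \eqref{e1} and \eqref{e2}.
\end{proof}

Lemma \ref{l_green} and \eqref{f3} show that
\begin{equation}\label{harnack}
u_{A_2}^{D_2}(z)=\big(1+O(\epsilon)\big)\,g\,F_{A_2}^{D_2}(\Sigma')\qquad\text{for }z\in\Sigma\cup\{0\}.
\end{equation}
In particular, $\max_\Sigma u_{A_2}^{D_2}\le(1+C\epsilon)\mathsf u$. Combine this with \eqref{f4}, and combine \eqref{e1} with Lemma \ref{l_uniform}. For every $K\supset D$ and $x\in A_1$, we obtain
\begin{equation}\label{upper}
\PP^K(x\lr A_2)\le(1+C\epsilon)\,\mathsf u\,\Phi_K(x,\Sigma),\qquad F_{A_1}^K(\Sigma)\le(1+C\epsilon)\,\mathsf m.
\end{equation}

\begin{proposition}\label{p_first}
We have $\cN^D(A_1,A_2)=(1+O(\epsilon))\Lambda$. Moreover, $\cN^K(A_1,A_2)\le(1+C\epsilon)\Lambda$ for every $K\supset D$.
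\end{proposition}

\begin{proof}
The upper bounds follow from \eqref{explore} and \eqref{upper}. For the lower bound, label each cluster by its first points in $A_1$ and in $A_2$. By (P3),
\[
\cN^D(A_1,A_2)=\sum_{i,j}\EE^D\big[\PP^{D\cup J_i\cup J_j'}(x_i\lr y_j)\big].
\]
By \eqref{f2} and \eqref{f1}, for every $K$,
\[
\PP^K(x_i\lr y_j)\ge(1-C/L)\sum_{z\in\Sigma,\,w\in\Sigma'}\Phi_K(x_i,z)\,G_K(z,w)\,\Phi_K(y_j,w).
\]
All three factors decrease with $K$. We enlarge the obstacle in each, and then apply the FKG inequality and Lemma \ref{l_green}:
\begin{equation}\label{lower}
\cN^D(A_1,A_2)\ge(1-C\epsilon)\,g\sum_i\EE^D\big[\Phi_{D\cup J_i\cup\cC_{A_2}}(x_i,\Sigma)\big]\sum_j\EE^D\big[\Phi_{D\cup J'_j\cup\cC_{A_1}}(y_j,\Sigma')\big].
\end{equation}

Condition on $J_i$ and put $K:=D\cup J_i$. By (P3), the conditional mean of the $i$-th flux is $\EE^K[\Phi_{K\cup\cC_{A_2}}(x_i,\Sigma)]$. By \eqref{av2} in case (a), with obstacle $K$,
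\[
\EE^K\big[\tP_{x_i}(\tau_\Sigma<\tau_{K\cup\cC_{A_2}})\big]\ge(1-C\epsilon)\,\tP_{x_i}(\tau_\Sigma<\tau_K).
\]
The denominator in the definition of $\Phi$ decreases with the obstacle. So the conditional mean is at least $(1-C\epsilon)\Phi_K(x_i,\Sigma)$, and the sum over $i$ in \eqref{lower} is at least $(1-C\epsilon)F_{A_1}^D(\Sigma)$.

Since $\Sigma$ separates $x_i$ from $D_2$, we have $\Phi_{D\cup J_i}(x_i,\Sigma)=\Phi_{D_1\cup J_i}(x_i,\Sigma)$. Moreover, $J_i$ is stochastically smaller under $\PP^D$ than under $\PP^{D_1}$. Hence, by \eqref{f6},
\[
F_{A_1}^D(\Sigma)\ge F_{A_1}^{D_1}(\Sigma)\ge\mathsf m.
\]
The same argument, using case (b) of \eqref{av2}, bounds the sum over $j$ from below by $(1-C\epsilon)F_{A_2}^{D_2}(\Sigma')$. By \eqref{harnack}, this is at least $(1-C\epsilon)\mathsf u/g$.
\end{proof}

\subsection{The second moment}
Let $\cF_i$ be the $\sigma$-field generated by $J_i$ and the field on it. Put
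\[
K_i:=D\cup J_i,\qquad p_i:=\PP^{K_i}(x_i\lr A_2),\qquad Y:=\sum_ip_i.
\]
By \eqref{explore} and Proposition \ref{p_first}, $\EE^DY=(1+O(\epsilon))\Lambda$.

\begin{proposition}\label{p_second}
We have $\EE^D[(Y-\Lambda)^2]\lesssim\epsilon(\Lambda+\Lambda^2)$.
\end{proposition}

\begin{proof}
Let $\nu_i:=\nu_{x_i}$ be the measure of Lemma \ref{l_path}. By \eqref{upper}, there is $\mathsf u'=(1+O(\epsilon))\mathsf u$ such that
\begin{equation}\label{pnu}
\PP^K(x_i\lr A_2)\le\mathsf u'\,\nu_i(\Gamma\cap K=\emptyset)\qquad\text{for all }i\text{ and all }K\supset D.
\end{equation}
We have $Y^2\le2\sum_ip_i\sum_{l\ge i}p_l$ and $\EE^D[\sum_{l\ge i}p_l\mid\cF_i]=\cN^{K_i}(A_1,A_2)$. Therefore
\begin{equation}\label{Y1}
\EE^DY^2\le2\mathsf u'\sum_i\EE^D\int_{\{\Gamma\cap K_i=\emptyset\}}\cN^{K_i}(A_1,A_2)\,\nu_i(d\Gamma).
\end{equation}
Fix $\Gamma$ disjoint from $K_i$, and split the clusters according to whether they meet $\Gamma$. By (P3),
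\[
\cN^{K_i}(A_1,A_2)\le\cN^{K_i}(\Gamma,A_2)+\sum_{l\ge i}\EE^D\big[\PP^{K_l\cup\cC_\Gamma}(x_l\lr A_2)\bigm|\cF_i\big].
\]
By \eqref{pathdom} and \eqref{av2}, the first term contributes at most $C\epsilon\,\mathsf u'F_{A_1}^D(\Sigma)\lesssim\epsilon\Lambda$ to \eqref{Y1}. By \eqref{pnu}, the second contributes at most $2(\mathsf u')^2\sum_{i\le l}T_{il}$, where
\[
T_{il}:=\iint\PP^D\big(\Gamma\cap K_i=\emptyset,\ \Gamma'\cap K_l=\emptyset,\ \Gamma\nlr\Gamma'\big)\,\nu_i(d\Gamma)\,\nu_l(d\Gamma').
\]
We have $T_{il}=T_{li}$. Also $T_{ii}=0$, because both paths then contain $x_i$. Hence $2\sum_{i\le l}T_{il}=\sum_{i,l}T_{il}$.

For $\Gamma$ disjoint from $D$, the event $\{\Gamma\cap K_i=\emptyset\}$ agrees a.s.\ with $\{x_1,\dots,x_{i-1}\notin\cC_\Gamma\}$. Conditioning on $\cC_\Gamma$ and using \eqref{upper}, we get
\[
\sum_lT_{il}=\int\EE^D\big[F_{A_1}^{D\cup\cC_\Gamma}(\Sigma);\,\Gamma\cap K_i=\emptyset\big]\,\nu_i(d\Gamma)\le(1+C\epsilon)\,\mathsf m\,\EE^D\big[\Phi_{K_i}(x_i,\Sigma)\big].
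\]
Summing over $i$ and using \eqref{upper} again gives $\sum_{i,l}T_{il}\le(1+C\epsilon)\mathsf m^2$. Thus $\EE^DY^2\le C\epsilon\Lambda+(1+C\epsilon)\Lambda^2$. Together with $\EE^DY\ge(1-C\epsilon)\Lambda$, this proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
When one of two sets is a point, the probability that they are connected by a positive cluster is half of $\cN$. Applying Proposition \ref{p_first} to each of the three probabilities in the definition of $\lambda$ gives
\begin{equation}\label{lambda}
\lambda=\big(1+O(\epsilon)\big)\frac{\frac12\mathsf m\,u_y(0)\cdot\frac12m(\{0\})\,\mathsf u}{\frac12m(\{0\})\,u_y(0)}=\big(1+O(\epsilon)\big)\frac\Lambda2.
\end{equation}
Hence $\fN:=\fN(A_1,A_2)$ has mean $(1+O(\epsilon))\lambda$, and Proposition \ref{p_second} gives
\begin{equation}\label{Yvar}
\EE^D\big[(Y/2-\lambda)^2\big]\lesssim\epsilon(\lambda+\lambda^2).
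\end{equation}

Let $I_i$ be the indicator that $x_i\notin J_i$ and $x_i\plr A_2$. Then $\fN=\sum_iI_i$, the variable $I_i$ is $\cF_{i+1}$-measurable, and $\EE^D[I_i\mid\cF_i]=p_i/2$. By \eqref{av1}, $p_i\le\PP(x_i\lr A_2)\lesssim\epsilon$.

We use the classical embedding into a Poisson process \cite{Freedman,Brown}. On an extended probability space, construct a rate one Poisson process $\Pi$ on consecutive intervals of lengths $t_i:=-\ln(1-p_i/2)$, so that $I_i=1$ exactly when the $i$-th interval contains a point. Continue $\Pi$ independently afterwards. By optional stopping, $\fN\ne\Pi([0,\lambda])$ with probability at most $\EE^D\sum_it_i^2+\EE^D|\sum_it_i-\lambda|$. We have $t_i=p_i/2+O(p_i^2)$ and $\sum_ip_i^2\lesssim\epsilon Y$. So by \eqref{Yvar}, the total variation distance $d_{\mathrm{TV}}$ in the theorem satisfies
\begin{equation}\label{tv1}
d_{\mathrm{TV}}\lesssim\sqrt\epsilon\,\big(\sqrt\lambda+\lambda\big).
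\end{equation}
Next, Proposition \ref{p_first} gives
\[
\EE^D[\fN(\fN-1)]=\sum_i\EE^D\big[I_i\,\cN^{K_{i+1}}(A_1,A_2)\big]\lesssim\lambda^2.
\]
Thus $\PP^D(\fN\ge2)\lesssim\lambda^2$ and $\PP^D(\fN=1)=\lambda+O(\epsilon\lambda+\lambda^2)$, so that $d_{\mathrm{TV}}\lesssim\epsilon\lambda+\lambda^2$. Using this bound for $\lambda\le\sqrt\epsilon$ and \eqref{tv1} otherwise, we obtain $d_{\mathrm{TV}}\lesssim\epsilon^{1/4}\lambda$.

It remains to prove \eqref{main1}. If $\lambda\le\epsilon^{-1/8}$, then $d_{\mathrm{TV}}\lesssim\epsilon^{1/8}(1-e^{-\lambda})$, as required. Suppose that $\lambda>\epsilon^{-1/8}$. The martingale differences $I_i-p_i/2$ are orthogonal, so $\EE^D[(\fN-Y/2)^2]\lesssim\lambda$. By \eqref{Yvar} and Chebyshev's inequality,
\[
\PP^D(\fN=0)\lesssim\lambda^{-1}+\epsilon\lesssim\epsilon^{1/8},
\]
and also $e^{-\lambda}\le\epsilon^{1/8}$. So \eqref{main1} holds in this case too. The theorem follows with $\delta=\epsilon^{1/8}=(n/R)^{\alpha/96}$. \qed

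\section{The correction factor and the incipient infinite cluster}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor_kappa}]
Recall that $\vartheta(N)=u_{\partial B(N)}(0)$, and define
\[
\kappa_d(N):=\tfrac12\,m(\partial B(N))\,\vartheta(N).
\]
By Proposition \ref{p_first},
\begin{equation}\label{lambdas}
\begin{split}
\lambda_1&=\big(\tfrac12+O(L^{-c})\big)\,m^{D_1}(A_1)\,\vartheta(N),\\
\lambda_2&=\big(\tfrac12+O(L^{-c})\big)\,m(\partial B(N))\,u_{A_2}^{D_2}(0).
\end{split}
\end{equation}
By \eqref{lambda}, $\lambda_1\lambda_2/\kappa_d(N)=(1+O(L^{-c}))\lambda$. The formulas for the three probabilities therefore follow from Theorem \ref{main}. It remains to show that
\begin{equation}\label{mbox}
\vartheta(N)\asymp\theta_d(N),\qquad m(\partial B(N))\asymp N^{d-2}\theta_d(N).
\end{equation}
We may assume that $N$ is large. The first relation is Proposition \ref{p_first} with $A_1=\{0\}$. The upper bound in the second follows from \eqref{subharm}, which gives $u_{\partial B(N)}(w)\le\tP_w(\tau_{\partial B(2N)}<\infty)\vartheta(N)$ for distant $w$.

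For the lower bound, fix a small constant $\eta$, and cover $\partial B(N)$ by $O(1)$ balls $z+\cB(\eta N)$ with $z\in\partial B(N)$. Apply Proposition \ref{p_first}, centered at $z$, to such a ball and the point $0$. Summing over the balls gives $\theta_d(N)\lesssim m(\cB(\eta N))N^{2-d}$. Finally, $m(\cB(\eta N))\le m(\partial B(N))$, since $\partial B(N)$ separates this ball from infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_six}]
By \eqref{onearm}, $\kappa_6(N)\asymp\ln N$. Take $L=\sqrt{\ln N}$. By \eqref{lambdas}, \eqref{mbox} and \eqref{onearm}, both $\lambda_1$ and $\lambda_2$ are $O(L^{-2}\ln N)=O(1)$. Corollary \ref{cor_kappa} then shows that the numerator of \eqref{ratio} is of order $\lambda_1\lambda_2/\ln N$ and the denominator is of order $\lambda_1\lambda_2$.

For the last claim, it suffices to consider a factor $L\to\infty$ with $L=o(\sqrt{\ln N})$, and empty obstacles. First take $A_1=\partial B(\lfloor N/(3L)\rfloor)$, and let $A_2$ be a sufficiently distant point. Then $\lambda_1\asymp L^{-2}\ln N\to\infty$, while $\lambda_2$ and $\lambda_1\lambda_2/\kappa_6(N)$ tend to zero. So \eqref{ratio} is of order $\lambda_1/\ln N\asymp L^{-2}$, which is much larger than $1/\ln N$. The choice $A_1=\{0\}$ and $A_2=\partial B(\lceil2LN\rceil)$ gives the same conclusion, with the roles of $\lambda_1$ and $\lambda_2$ exchanged.
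\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_iic}]
By (P1) we may condition on $0\lr A$ instead. For every finite $V\subset\Z^d$,
\[
\PP(0\lr A,\ 0\nlr V)=\cN(V\cup\{0\},A)-\cN(V,A).
\]
As the distance from $0$ to $A$ tends to infinity, Proposition \ref{p_first} gives
\[
\PP(0\nlr V\mid0\lr A)\longrightarrow\frac{m(V\cup\{0\})-m(V)}{m(\{0\})}.
\]
By inclusion--exclusion, these probabilities determine the finite-dimensional distributions of the vertex set of the cluster.
\end{proof}

\end{document}
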